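\documentclass{article}

\title{Log-concavity and Approximate Counting for Graphs with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cpc}{cap}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every degree sequence on $n$ vertices with even sum, the number of simple graphs equals the square root of the number of loopless digraphs, up to a factor $e^{o(n)}$. This settles a conjecture of Mehrdad, which allowed a much larger error. It yields a maximum-entropy lower bound on the number of graphs with any given degrees, sharp up to $e^{o(n)}$ for regular sequences. We follow the central-fiber method of Leake and Mohammadi Yekta for unimodular systems. The incidence matrix of a complete graph is not unimodular, but the resulting loss is governed by certain odd circuits, and we show that these are few. The same method proves that the number of factors of an arbitrary graph is log-concave along every line of degree sequences traversed in even steps.
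\end{abstract}

\section{Introduction}

For $\bm d\in\Z^n$, let $G(\bm d)$ be the number of simple graphs on $[n]$ with degree sequence $\bm d$. These graphs are the $0/1$ solutions of a linear system whose matrix is the incidence matrix of $K_n$ and whose right-hand side is $\bm d$. They are the standard null model for networks with observed degrees.

We study two questions:
\begin{enumerate}
\item Is there an estimate of $G(\bm d)$ that holds with no assumption on $\bm d$?
\item Is $G(\bm d)$ log-concave as $\bm d$ moves along a line?
\end{enumerate}
For bipartite graphs the matrix is totally unimodular, and both questions have good answers. The first is answered by capacity bounds \cite{Bar10,Gur15,BLP23}. The second was recently answered by Leake and Mohammadi Yekta \cite{LMY26}. They group pairs of solutions by their sum. Each group is then a fiber of a centrally symmetric box, and a squaring identity shows that the central fiber is the largest. Unimodularity is used only to know that the central fiber is nonempty.

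For general graphs the central fiber can be empty, because of odd cycles. We measure this failure against a unimodular count. Let $D(\bm d)$ be the number of $n\times n$ $0/1$ matrices with zero diagonal whose row sums and column sums both equal $\bm d$. These are the loopless digraphs with in- and out-degrees $\bm d$. After grouping by sums, $G(\bm d)^2$ and $D(\bm d)$ are sums of central fibers over the same index set. Their ratio turns out to be the probability that a random decomposition into circuits has no circuit of odd length. We bound this probability from below, uniformly in $\bm d$.

\subsection{Our Results}

Throughout, $n\ge2$, logarithms are natural, $C$ denotes an absolute constant, and
\[
\eta(n)=n^{9/10}\log^2 n .
\]
Our main result reduces question 1 to the bipartite case.

\begin{theorem}[Section \ref{sec:compare}]\label{thm:main}
For every $\bm d\in\Z_{\ge0}^n$ with even sum,
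\[
G(\bm d)^2\;\le\; D(\bm d)\;\le\; e^{C\eta(n)}\,G(\bm d)^2 .
\]
\end{theorem}

The first inequality is known \cite{CI20}; the content is the second. Write $M=\sum_i d_i$. Mehrdad \cite[Conjecture 1.1]{Meh26} conjectured that
\[
G(\bm d)\ge\sqrt{D(\bm d)}\,\exp\bigl(-Cn\log(2+M/n)\bigr),
\]
and proved this with an additional factor $\log n$ in the exponent. Theorem \ref{thm:main} proves the conjecture. It also removes the dependence on the density and makes the error subexponential.

For an explicit estimate, let $\cH(\bm d)$ be the maximum of
\[
\sum_{i<j}\Bigl(p_{ij}\log\frac1{p_{ij}}+(1-p_{ij})\log\frac1{1-p_{ij}}\Bigr)
\]
over all $p_{ij}=p_{ji}\in[0,1]$ with $\sum_{j\ne i}p_{ij}=d_i$ for all $i$. This is a concave maximization problem. Put $b(k,j)=\binom kj(j/k)^j(1-j/k)^{k-j}$, with $0^0=1$.

\begin{corollary}[Section \ref{sec:capacity}]\label{cor:entropy}
If $G(\bm d)>0$, then
\[
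e^{\cH(\bm d)}\;\ge\; G(\bm d)\;\ge\; e^{-C\eta(n)}\,e^{\cH(\bm d)}\prod_{i=1}^n b(n-1,d_i).
\]
The product is at least $(1+8M/n)^{-n/2}$. For regular sequences the lower bound is tight up to the factor $e^{O(\eta(n))}$.
\end{corollary}

We turn to question 2. For a graph $\Gamma$ on $[n]$ with edge variables $\bm w$, let
\[
T_\Gamma(\bm d;\bm w)=\sum_{F\subseteq E(\Gamma),\ \deg F=\bm d}\ \prod_{e\in F}w_e .
\]

\begin{theorem}[Section \ref{sec:midpoint}]\label{thm:lc}
Let $\bm d,\bm s\in\Z^n$.
\begin{enumerate}
\item If every entry of $\bm s$ is even, then for every graph $\Gamma$ the polynomial
\[
T_\Gamma(\bm d;\bm w)^2-T_\Gamma(\bm d+\bm s;\bm w)\,T_\Gamma(\bm d-\bm s;\bm w)
\]
has nonnegative coefficients.
\item For every $\bm s$ we have $G(\bm d+\bm s)\,G(\bm d-\bm s)\le D(\bm d)$. Hence, if $\bm d$ has even sum,
\[
G(\bm d+\bm s)\,G(\bm d-\bm s)\le e^{C\eta(n)}G(\bm d)^2 .
\]
\end{enumerate}
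\end{theorem}

The parity hypothesis in part 1 cannot be dropped (Remark \ref{rem:triangles}). Taking $\bm s=(2,\dots,2)$ gives the following.

\begin{corollary}\label{cor:regular}
Let $R_k$ be the number of $k$-regular spanning subgraphs of a graph. Then $R_k^2\ge R_{k-2}R_{k+2}$. In particular, for every odd $n$ the numbers of labeled regular graphs on $n$ vertices of degrees $0,2,\dots,n-1$ form a log-concave sequence.
\end{corollary}

Our circuit estimates also show that Pauling's estimate for Eulerian orientations is asymptotically exact, per vertex, on all simple regular graphs of growing degree. We record this in Section \ref{sec:pauling}.

\subsection{An Open Question}

We do not expect the exponent $9/10$ to be optimal. For $\bm d=(1,\dots,1)$ the ratio $D(\bm d)/G(\bm d)^2$ has order $\sqrt n$ (Section \ref{sec:tight}), so some growth is unavoidable.

\begin{question}
Is $D(\bm d)\le n^{C}G(\bm d)^2$ for all $\bm d$ with even sum? Does $G(\bm d+\bm s)G(\bm d-\bm s)\le G(\bm d)^2$ hold with no error factor for all such $\bm d$ and all $\bm s$?
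\end{question}

By Lemma \ref{lem:merge}, a bound of $O(\log n)$ on the expected number of odd circuits would already give the factor $n^{O(\log n)}$ in Theorem \ref{thm:main}.

\subsection{Previous and Related Work}

\paragraph{Approximation.}
Asymptotic formulas for $G(\bm d)$ are known for sparse sequences \cite{MW91}, for nearly regular sequences \cite{MW90,LW24}, and for dense sequences whose maximum-entropy probabilities stay away from $0$ and $1$ \cite{BH13}. These are far more precise than our bounds, but each restricts $\bm d$. For $0/1$ matrices with arbitrary margins, Barvinok \cite{Bar10} proved a maximum-entropy estimate, and Gurvits \cite{Gur15} sharpened it using stable polynomials; see also \cite{BLP23}. For graphs with arbitrary degrees, the best previous bound we know is that of Mehrdad \cite{Meh26}. He proposed the comparison with digraphs and used it to relate uniformly random graphs to the maximum-entropy model at every density.

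\paragraph{Log-concavity.}
Barvinok \cite{Bar07} asked whether counts of contingency tables are log-concave in the margins. Leake and Mohammadi Yekta \cite{LMY26} proved this along lines for all unimodular systems. Their squaring identity generalizes one of Csikv\'ari and Imolay \cite{CI20}, who used it for Eulerian orientations and half graphs. Section \ref{sec:midpoint} follows these two papers, with a parity argument in place of unimodularity. Along coordinate directions, even-step log-concavity is related to the half-plane property \cite{Wag09}. For large $n$, the last assertion of Corollary \ref{cor:regular} can be read off from \cite{LW24}; our proof covers every $n$ and every host graph.

\paragraph{Circuits and switchings.}
Counting Eulerian orientations through pairings of edges at the vertices is classical; see Schrijver \cite{Sch83}. The inequality between half graphs and Eulerian orientations in Lemma \ref{lem:transition} is due to Borb\'enyi and Csikv\'ari \cite{BC20}. Removing two disjoint odd cycles by means of the pairs of vertices between them goes back to Fulkerson, Hoffman and McAndrew \cite{FHM65}, who used it to prove existence theorems. Our double counting is an instance of the switching method, as in \cite{MW91}.

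\subsection{AI Declaration}

This paper was written by an AI model. The proofs have not been checked by computer or by a human referee.

\section{Pairs of graphs and their fibers}

\subsection{The pair decomposition}

A simple graph $H$ on $[n]$ is \emph{even} if all its degrees are even. We identify $H$ with its edge set and write its degree sequence as $2\bm m$. For $\bm s\in\Z^n$ define
\begin{align*}
f_H(\bm s)&=\#\{F\subseteq H:\deg F=\bm m+\bm s\},\\
h(H)&=f_H(\bm 0),\\
\varepsilon(H)&=\#\{\text{Eulerian orientations of }H\}.
\end{align*}
The subgraphs counted by $h(H)$ are the \emph{half graphs} of $H$. They form the central fiber of the incidence matrix of $H$. The Eulerian orientations form the central fiber of the oriented incidence matrix, which is unimodular.

Let $\cA(\bm d)$ be the set of maps $\alpha:E(K_n)\to\{0,1,2\}$ with $\sum_{v\ne u}\alpha(uv)=2d_u$ for all $u$. Let $H_\alpha$ be the graph of pairs on which $\alpha=1$. It is even. Its number of edges is $\sum_u d_u-2\,\#\alpha^{-1}(2)$, which is even whenever $\bm d$ has even sum.

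\begin{lemma}\label{lem:pair}
For all $\bm d,\bm s\in\Z^n$,
\[
G(\bm d+\bm s)\,G(\bm d-\bm s)=\sum_{\alpha\in\cA(\bm d)}f_{H_\alpha}(\bm s),
\qquad
D(\bm d)=\sum_{\alpha\in\cA(\bm d)}\varepsilon(H_\alpha).
\]
\end{lemma}

\begin{proof}
Let $F_1,F_2$ have degree sequences $\bm d+\bm s$ and $\bm d-\bm s$. The sum $\alpha$ of their indicator vectors lies in $\cA(\bm d)$. Given $\alpha$, both graphs contain $\alpha^{-1}(2)$, which has degree sequence $\bm d-\bm m$, and they partition $H_\alpha$. So the pair is determined by $F_1\cap H_\alpha$, which is an arbitrary subgraph of $H_\alpha$ with degree sequence $\bm m+\bm s$.

For a digraph, let $\alpha(uv)$ be the number of arcs between $u$ and $v$. A pair with $\alpha=2$ carries one arc in each direction. The remaining arcs form an arbitrary Eulerian orientation of $H_\alpha$.
\end{proof}

A \emph{transition system} $\tau$ of an even graph is a choice, at each vertex, of a partition of the incident edges into pairs. Following the pairs decomposes the edge set into closed trails, which we call the \emph{circuits} of $\tau$. A circuit is \emph{odd} if it has an odd number of edges. Let $c(\tau)$ be the number of circuits and $k(\tau)$ the number of odd circuits.

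\begin{lemma}\label{lem:transition}
For every even graph $H$,
\[
\varepsilon(H)=\sum_\tau\frac{2^{c(\tau)}}{\prod_v m_v!},
\qquad
h(H)=\sum_{\tau:\ k(\tau)=0}\frac{2^{c(\tau)}}{\prod_v m_v!}.
\]
In particular $h(H)\le\varepsilon(H)$ and $\varepsilon(H)\ge1$.
\end{lemma}

\begin{proof}
Call $\tau$ compatible with an Eulerian orientation if each pair consists of an incoming and an outgoing arc. Each orientation has $\prod_v m_v!$ compatible systems. Each system has $2^{c(\tau)}$ compatible orientations, one for each choice of directions of its circuits.

Call $\tau$ compatible with a half graph $F$ if each pair has exactly one edge in $F$. Each half graph has $\prod_v m_v!$ compatible systems. Membership in $F$ must alternate along every circuit. So $\tau$ has $2^{c(\tau)}$ compatible half graphs if $k(\tau)=0$, and none otherwise.
\end{proof}

\subsection{Midpoint log-concavity for factors}\label{sec:midpoint}

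The next lemma is the squaring identity of \cite{CI20} and \cite[Lemma 3.2]{LMY26} in our setting.

\begin{lemma}\label{lem:square}
Let $H$ be even and $\bm s\in\Z^n$. Summing over the even subgraphs $A\subseteq H$,
\[
f_H(\bm s)^2=\sum_A h(A)\,f_{H\setminus A}(\bm s),
\qquad
\varepsilon(H)^2=\sum_A\varepsilon(A)\,\varepsilon(H\setminus A).
\]
\end{lemma}

\begin{proof}
Let $F,F'$ be counted by $f_H(\bm s)$ and put $A=F\triangle F'$. Since $F$ and $F'$ have equal degrees, $A$ is even and $F\cap A$ is a half graph of $A$. The graph $F\cap F'\subseteq H\setminus A$ has degree sequence $\frac12\deg(H\setminus A)+\bm s$. The map $(F,F')\mapsto(A,F\cap A,F\cap F')$ is a bijection onto the set of such triples.

For two Eulerian orientations, let $A$ be the set of edges on which they differ. The first orientation is Eulerian on both $A$ and $H\setminus A$, and these two restrictions determine the pair.
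\end{proof}

\begin{lemma}\label{lem:central}
Let $H$ be even. Then $f_H(\bm s)\le\varepsilon(H)$ for all $\bm s\in\Z^n$, and $f_H(\bm s)\le h(H)$ for all $\bm s\in(2\Z)^n$.
\end{lemma}

\begin{proof}
We prove both statements by induction on the number of edges. They are clear when there are none. Write $f=f_H(\bm s)$. Moving the term $A=\emptyset$ in Lemma \ref{lem:square} to the left gives
\[
f^2-f=\sum_{A\ne\emptyset}h(A)\,f_{H\setminus A}(\bm s).
\]
By induction and $h(A)\le\varepsilon(A)$, the right side is at most $\varepsilon(H)^2-\varepsilon(H)$. Since $\varepsilon(H)\ge1$, this gives $f\le\varepsilon(H)$.

Now let $\bm s$ be even. By induction and the case $\bm s=\bm0$ of Lemma \ref{lem:square}, the right side is at most $h(H)^2-h(H)$. So $f\le h(H)$ unless $f=1$ and $h(H)=0$. To exclude this, suppose $f>0$. On each component of $H$ the sum of $m_v+s_v$ is the degree sum of a graph, hence even. Therefore the sum of $m_v$, which is the number of edges of the component, is even. Taking alternate edges of an Euler tour of each component gives a half graph, so $h(H)\ge1$.
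\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
By the proof of Lemma \ref{lem:pair}, the monomials in part 1 are the $\bm w^\alpha$ with $\alpha\in\cA(\bm d)$ supported on $\Gamma$. The coefficient of $\bm w^\alpha$ is $h(H_\alpha)-f_{H_\alpha}(\bm s)$, which is nonnegative by Lemma \ref{lem:central}.

The first inequality of part 2 follows from Lemmas \ref{lem:pair} and \ref{lem:central}. The second then follows from Theorem \ref{thm:main}, which we prove in the next section.
\end{proof}

\begin{remark}\label{rem:triangles}
Let $\Gamma$ consist of two disjoint triangles and let $\bm d=(1,\dots,1)$. Let $\bm s$ equal $1$ at one vertex of each triangle and $0$ elsewhere. Then $\Gamma$ has subgraphs with degree sequences $\bm d+\bm s$ and $\bm d-\bm s$, but none with degree sequence $\bm d$. It also has Eulerian orientations, which are digraphs with in- and out-degrees $\bm d$. So part 1 of Theorem \ref{thm:lc} needs its parity hypothesis, and Theorem \ref{thm:main} does not extend to arbitrary host graphs.
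\end{remark}

\section{Graphs versus digraphs}\label{sec:compare}

Fix $\bm d$ with even sum. By Lemmas \ref{lem:pair} and \ref{lem:transition} we have $G(\bm d)^2\le D(\bm d)$, so we may assume $D(\bm d)>0$.

A \emph{configuration} is a pair $(\alpha,\tau)$, where $\alpha\in\cA(\bm d)$ and $\tau$ is a transition system of $H_\alpha$. The same two lemmas show that
\begin{equation}\label{eq:measure}
\Prob(\alpha,\tau)=\frac1{D(\bm d)}\cdot\frac{2^{c(\tau)}}{\prod_v m_v!}
\end{equation}
is a probability measure on configurations, where $2\bm m=\deg H_\alpha$, and that
\begin{equation}\label{eq:ratio}
\frac{G(\bm d)^2}{D(\bm d)}=\Prob(k=0).
\end{equation}
The number $k$ of odd circuits is always even, because $H_\alpha$ has an even number of edges.

The proof has two steps. We first show that two odd circuits can be removed at a cost polynomial in $n$. We then show that $\E k=O(n^{9/10}\log n)$.

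\subsection{Merging odd circuits}

We use two operations. Both preserve $\bm m$ and merge two circuits into one, so both halve the probability \eqref{eq:measure}.

The first applies to two circuits through a common vertex $v$. Take a pair $\{e,f\}$ at $v$ from the first circuit and a pair $\{e',f'\}$ from the second. Replace them by $\{e,e'\}$ and $\{f,f'\}$. We call this a \emph{splice}. It can be undone once $v,e,f$ are known, so a given configuration arises from at most $n^3$ configurations by one splice.

The second operation changes $\alpha$. It is the only place where we use that the host graph is complete. Call two circuits \emph{separated} if they have no common vertex and no edge of $H_\alpha$ joins them.

\begin{lemma}\label{lem:switch}
Let $Q,Q'$ be separated odd circuits. Then there are edges $uu'$ of $Q$ and $vv'$ of $Q'$ with $\alpha(uv)=\alpha(u'v')\in\{0,2\}$.
\end{lemma}

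\begin{proof}
Traverse both circuits periodically at unit speed, and let $u_t$ and $v_t$ be the vertices reached at time $t$. Since the circuits are separated, $\alpha(u_tv_t)\in\{0,2\}$ for all $t$. This sequence has the odd period $|Q|\,|Q'|$, so it cannot alternate. Hence two consecutive terms are equal.
\end{proof}

Let $a$ be the common value in Lemma \ref{lem:switch}. The \emph{switch} at $(u,u',v,v')$ resets
\[
\alpha(uu')=\alpha(vv')=a,\qquad \alpha(uv)=\alpha(u'v')=1 .
\]
At each of the four vertices this exchanges the values $1$ and $a$ on two incident pairs. So the new map lies in $\cA(\bm d)$ and has the same $\bm m$. In the transition system, at each of the four vertices the new edge of $H_\alpha$ takes the place of the old one. The circuits $Q$ and $Q'$ become one circuit of even length $|Q|+|Q'|$, and no other circuit changes. The old configuration is determined by the new one together with $(u,u',v,v')$, since $a$ is the new value of $\alpha(uu')$.

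\begin{lemma}\label{lem:merge}
For every $j\ge2$ we have $\Prob(k=j)\le 8n^6\,\Prob(k=j-2)$.
\end{lemma}

\begin{proof}
We send each configuration with $k=j$ to one with $k=j-2$.

If two odd circuits share a vertex, splice them. Otherwise take any two odd circuits $Q,Q'$. If they are separated, apply a switch. If they are not, some edge $uv$ of $H_\alpha$ has $u$ on $Q$ and $v$ on $Q'$. The circuit $Q''$ containing $uv$ differs from $Q$ and $Q'$, and it is even because it meets $Q$. Splice $Q$ with $Q''$ at $u$, and then splice the result with $Q'$ at $v$. This gives one even circuit.

In the three cases the probability is divided by $2$, $2$ and $4$. A given configuration has at most $n^3$, $n^4$ and $n^6$ preimages, respectively. The lemma follows from $2n^3+2n^4+4n^6\le8n^6$.
\end{proof}

\subsection{Random circuits in a fixed orientation}

By the proof of Lemma \ref{lem:transition}, the measure \eqref{eq:measure} can be sampled as follows. Choose a uniformly random digraph counted by $D(\bm d)$. This gives $\alpha$ and an Eulerian orientation of $H_\alpha$. At each vertex, independently, choose a uniformly random bijection from the incoming to the outgoing arcs of this orientation. Then forget the directions.

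In this subsection we fix a simple even graph $H$ and an Eulerian orientation of it, so only the bijections are random. Together they form a permutation $\sigma$ of the arcs, whose cycles are the circuits.

\begin{lemma}\label{lem:long}
Let $m_{\max}=\max(1,\max_v m_v)$ and $r>0$. The expected number of circuits with at least $r$ distinct vertices is at most $n(1+\log m_{\max})/r$.
\end{lemma}

\begin{proof}
Fix $v$ and condition on the bijections at all other vertices. Following an outgoing arc of $v$ until the first return to $v$ defines a bijection from the outgoing to the incoming arcs of $v$. Composing it with the random bijection at $v$ gives a uniformly random permutation of $m_v$ objects. Its cycles correspond to the circuits through $v$. Their expected number is $\sum_{i\le m_v}1/i\le1+\log m_{\max}$. Now sum over $v$. A circuit with at least $r$ vertices is counted at least $r$ times.
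\end{proof}

\begin{lemma}\label{lem:close}
Let $r>0$ and put $\mu_v=\max(1,m_v-r+1)$. Let $e$ be an arc with tail $u$, let $t\ge3$, and let $w$ be the head of $\sigma^{t-2}(e)$. The probability that the circuit through $e$ has length $t$ and fewer than $r$ vertices is at most
\[
\frac1{\mu_u}\,\E\,\frac1{\mu_w}.
\]
\end{lemma}

\begin{proof}
Reveal $e_0=e$, $e_1=\sigma(e_0)$, $e_2=\sigma(e_1),\dots$ in turn. Until the circuit closes, $e_{i+1}$ is uniform among those arcs leaving the head of $e_i$ that are not among $e_1,\dots,e_i$. There is always at least one such arc.

The event requires $e_0,\dots,e_{t-2}$ to be distinct and to span fewer than $r$ vertices. Condition on such a history. Since $H$ is simple, at most $r-1$ arcs inside the spanned vertex set leave any one vertex. Thus there are at least $\mu_w$ possibilities for $e_{t-1}$. Again since $H$ is simple, at most one of them ends at $u$. If that one is chosen, there are at least $\mu_u$ possibilities for $e_t$, and only one of them is $e$.
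\end{proof}

\begin{corollary}\label{cor:heavy}
Let $r\ge2$ be an integer. The expected number of circuits that have fewer than $r$ vertices and contain a vertex $u$ with $m_u\ge r^4$ is at most $n/r$.
\end{corollary}

\begin{proof}
Such a circuit has length $t$ with $3\le t\le r^2/2$. It contains an arc $e$ whose tail $u$ satisfies $\mu_u\ge r^4/2$. Also $\mu_w\ge m_w/r$ for every vertex $w$. Since $\sigma^{t-2}$ permutes the arcs, and $m_w$ arcs have head $w$,
\[
\sum_e\frac1{m_{\mathrm{head}(\sigma^{t-2}(e))}}\le n .
\]
Summing Lemma \ref{lem:close} over these arcs $e$ and over $t$ gives at most
\[
\frac{r^2}2\cdot\frac2{r^4}\cdot r\cdot n=\frac nr .\qedhere
\]
\end{proof}

\subsection{Small odd circuits}

The remaining odd circuits cannot be controlled in a fixed orientation, since $H$ could be a disjoint union of triangles. For these we use the randomness of $\alpha$.

Set $r=\lceil n^{1/10}\rceil\ge2$. Call a vertex $v$ \emph{light} if $m_v<r^4$. Call a circuit \emph{small} if it is odd, has fewer than $r$ vertices, and all its vertices are light. Let $X$ be the number of small circuits in a random configuration.

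\begin{lemma}\label{lem:small}
We have $\E X\le 8r^9+3$.
\end{lemma}

\begin{proof}
Let $j\ge8r^9$. We claim that
\begin{equation}\label{eq:decay}
\Prob(X=j)\le\tfrac12\,\Prob(X=j-2).
\end{equation}

Consider a configuration with $X=j$ and one of its small circuits $Q$. A light vertex has degree less than $2r^4$, so at most $2r^5$ vertices lie on $Q$ or are adjacent to it in $H_\alpha$. Each light vertex lies on fewer than $r^4$ circuits. Hence at most $2r^9$ small circuits, including $Q$, are not separated from $Q$. The number of unordered separated pairs of small circuits is therefore at least
\[
\frac{j(j-2r^9)}2\ge\frac{j^2}4 .
\]
For each such pair choose one switch, using Lemma \ref{lem:switch}. The switch preserves $\bm m$ and all other circuits, and the merged circuit is even. So the new configuration has $X=j-2$.

Conversely, fix a configuration with $X=j-2$. We bound the number of tuples $(u,u',v,v')$ by which it can have arisen. There are at most $n$ choices for the light vertex $u$, and then at most $2r^4$ for its neighbor $v$. The edge $u'v'$ lies on the same circuit as $uv$, and that circuit has fewer than $r^2$ edges. This leaves at most $2r^2$ choices for $(u',v')$. The total is at most $4nr^6$.

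A switch halves the probability, so double counting gives
\[
\frac{j^2}4\,\Prob(X=j)\le 2\cdot4nr^6\,\Prob(X=j-2).
\]
Since $n\le r^{10}$ and $j^2\ge64r^{18}$, this proves \eqref{eq:decay}.

Iterating \eqref{eq:decay} gives $\Prob(X\ge8r^9+2i)\le2^{-i}$ for all $i\ge0$. Hence
\[
\E X\le 8r^9+\sum_{i\ge1}\Prob(X\ge8r^9+i)\le8r^9+3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every odd circuit either has at least $r$ vertices, or is counted in Corollary \ref{cor:heavy}, or is small. Lemma \ref{lem:long} and Corollary \ref{cor:heavy} hold for every fixed digraph, so they also hold on average. Together with Lemma \ref{lem:small} they give
\[
\E k\le K:=\frac{n(2+\log n)}r+8r^9+3=O\bigl(n^{9/10}\log n\bigr).
\]
By Markov's inequality, $\Prob(k\le2K)\ge\frac12$. Since $k$ is even, Lemma \ref{lem:merge} gives
\[
\frac12\le\sum_{0\le i\le K}\Prob(k=2i)\le\Prob(k=0)\sum_{0\le i\le K}(8n^6)^i\le2\,(8n^6)^K\,\Prob(k=0).
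\]
By \eqref{eq:ratio}, $D(\bm d)\le4(8n^6)^KG(\bm d)^2\le e^{C\eta(n)}G(\bm d)^2$.
\end{proof}

\section{Capacity bounds for graphs with given degrees}\label{sec:capacity}

\subsection{The lower bound}

For a polynomial $P$ with nonnegative coefficients, its capacity at $\bm\beta$ is $\cpc_{\bm\beta}(P)=\inf_{\bm z>\bm0}P(\bm z)/\bm z^{\bm\beta}$. We use the following special case of Gurvits' coefficient bound for real stable polynomials.

\begin{theorem}[\cite{Gur15}; see also \cite{BLP23}]\label{thm:gurvits}
Let $P(z_1,\dots,z_N)$ be a product of linear forms with nonnegative coefficients, of degree at most $k_i$ in $z_i$, where $k_i\ge1$. For integers $0\le\beta_i\le k_i$,
\[
[\bm z^{\bm\beta}]P\ge\cpc_{\bm\beta}(P)\prod_{i=1}^N b(k_i,\beta_i).
\]
\end{theorem}

\begin{proof}[Proof of the bounds in Corollary \ref{cor:entropy}]
The edge marginals of a uniformly random graph with degrees $\bm d$ are feasible for $\cH(\bm d)$. Subadditivity of entropy then gives $\log G(\bm d)\le\cH(\bm d)$.

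For the lower bound, let
\[
P(\bm x,\bm y)=\prod_{i\ne j}(x_i+y_j),\qquad
\bm x^{\bm d}\,\bm y^{\bm d'}=\prod_i x_i^{d_i}\,y_i^{\,n-1-d_i}.
\]
Choosing $x_i$ from the factor $x_i+y_j$ corresponds to including the arc $i\to j$. So the coefficient of $\bm x^{\bm d}\bm y^{\bm d'}$ in $P$ is $D(\bm d)$.

Let $p$ attain $\cH(\bm d)$. The weighted arithmetic--geometric mean inequality gives
\[
x_i+y_j\ge\Bigl(\frac{x_i}{p_{ij}}\Bigr)^{p_{ij}}\Bigl(\frac{y_j}{1-p_{ij}}\Bigr)^{1-p_{ij}} .
\]
Multiplying over ordered pairs shows that $\cpc_{(\bm d,\bm d')}(P)\ge e^{2\cH(\bm d)}$. Each variable has degree $n-1$, and $b(k,j)=b(k,k-j)$. Theorem \ref{thm:gurvits} therefore gives
\[
D(\bm d)\ge e^{2\cH(\bm d)}\prod_i b(n-1,d_i)^2 .
\]
Now apply Theorem \ref{thm:main} and take square roots.

Finally, the standard estimate $b(k,j)\ge\sqrt{k/(8j(k-j))}$ for $0<j<k$ gives $b(k,j)\ge(1+8j)^{-1/2}$ for all $0\le j\le k$. By the arithmetic--geometric mean inequality, the product is at least $(1+8M/n)^{-n/2}$.
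\end{proof}

\subsection{Tightness}\label{sec:tight}

Let $\bm d=(d,\dots,d)$ with $1\le d\le n-2$ and $nd$ even, and put $\lambda=d/(n-1)$. By symmetry and concavity, $\cH(\bm d)$ is attained at $p_{ij}=\lambda$. Hence
\[
e^{\cH(\bm d)}\,b(n-1,d)^n=\binom{n-1}d^{n}\Bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\Bigr)^{\binom n2}.
\]
By \cite{MW90,MW91,LW24}, the number of $d$-regular graphs is this quantity times a factor bounded above and below by positive absolute constants. This proves the last assertion of Corollary \ref{cor:entropy}; the degrees $0$ and $n-1$ are trivial.

For Theorem \ref{thm:main}, take $n$ even and $\bm d=(1,\dots,1)$. Then $D(\bm d)\sim n!/e$ counts derangements, while
\[
G(\bm d)^2=\bigl((n-1)!!\bigr)^2=n!\binom n{n/2}2^{-n}.
\]
So $D(\bm d)/G(\bm d)^2\sim e^{-1}\sqrt{\pi n/2}$.

\section{Pauling's estimate}\label{sec:pauling}

For a $2m$-regular graph $H$ on $n$ vertices, Pauling's estimate of $\varepsilon(H)$ is
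\[
\widehat\varepsilon(H)=\left(\binom{2m}m2^{-m}\right)^n .
\]
It is a lower bound \cite{Sch83}. Isaev, McKay and Zhang \cite{IMZ24} conjectured that $\varepsilon(H)=\widehat\varepsilon(H)e^{o(n)}$ for simple graphs as $m\to\infty$, and \cite{HIMZ25} proves this under restrictions on short cycles. The lemmas above give it without restrictions. We do not know of an earlier proof in this generality.

\begin{proposition}
For every simple $2m$-regular graph $H$ on $n$ vertices with $m\ge1$,
\[
0\le\frac1n\log_2\frac{\varepsilon(H)}{\widehat\varepsilon(H)}\le\frac{6+10\log m}m .
\]
\end{proposition}

\begin{proof}
There are $((2m-1)!!)^n$ transition systems, and $(2m-1)!!/m!=\binom{2m}m2^{-m}$. Choose $\tau$ with probability proportional to $2^{c(\tau)}$. By Lemma \ref{lem:transition} and Jensen's inequality,
\[
1\ge\frac{\widehat\varepsilon(H)}{\varepsilon(H)}=\E\,2^{-c}\ge2^{-\E c}.
\]
This $\tau$ is obtained by choosing a uniformly random Eulerian orientation and then independent uniform bijections at the vertices. So it suffices to bound $\E c$ for a fixed orientation.

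Take $r=m/2$. By Lemma \ref{lem:long}, the circuits with at least $r$ vertices contribute at most $2n(1+\log m)/m$. The other circuits have length $t\le m^2$. By Lemma \ref{lem:close}, each of the $nm$ arcs lies on such a circuit of length $t$ with probability at most $4/m^2$. These circuits therefore contribute at most
\[
\sum_{t\le m^2}\frac{nm}t\cdot\frac4{m^2}\le\frac{4n(1+2\log m)}m .
\]
Adding the two contributions gives the result.
\end{proof}

\begin{thebibliography}{HIMZ25}

\bibitem[Bar07]{Bar07}
A.~Barvinok, \emph{Brunn--Minkowski inequalities for contingency tables and integer flows}, Adv. Math. \textbf{211} (2007).

\bibitem[Bar10]{Bar10}
A.~Barvinok, \emph{On the number of matrices and a random matrix with prescribed row and column sums and 0--1 entries}, Adv. Math. \textbf{224} (2010).

\bibitem[BH13]{BH13}
A.~Barvinok and J.~A. Hartigan, \emph{The number of graphs and a random graph with a given degree sequence}, Random Structures Algorithms \textbf{42} (2013).

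\bibitem[BC20]{BC20}
M.~Borb\'enyi and P.~Csikv\'ari, \emph{Counting degree-constrained subgraphs and orientations}, Discrete Math. \textbf{343} (2020).

\bibitem[BLP23]{BLP23}
P.~Br\"and\'en, J.~Leake and I.~Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. \textbf{253} (2023).

\bibitem[CI20]{CI20}
P.~Csikv\'ari and A.~Imolay, \emph{Covers, orientations and factors}, Electron. J. Combin. \textbf{27} (2020); arXiv:1905.06678.

\bibitem[FHM65]{FHM65}
D.~R. Fulkerson, A.~J. Hoffman and M.~H. McAndrew, \emph{Some properties of graphs with multiple edges}, Canad. J. Math. \textbf{17} (1965).

\bibitem[Gur15]{Gur15}
L.~Gurvits, \emph{Boolean matrices with prescribed row/column sums and stable homogeneous polynomials: combinatorial and algorithmic applications}, Inform. and Comput. \textbf{240} (2015).

\bibitem[HIMZ25]{HIMZ25}
M.~Hasheminezhad, M.~Isaev, B.~D. McKay and R.-R. Zhang, \emph{On Pauling's residual entropy estimate for regular graphs with growing degree}, preprint (2025).

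\bibitem[IMZ24]{IMZ24}
M.~Isaev, B.~D. McKay and R.-R. Zhang, \emph{Correlation between residual entropy and spanning tree entropy of ice-type models on graphs}, preprint (2024).

\bibitem[LMY26]{LMY26}
J.~Leake and M.~Mohammadi Yekta, \emph{Log-concavity and approximate counting for totally unimodular polytopes}, arXiv:2609.39917 (2026).

\bibitem[LW24]{LW24}
A.~Liebenau and N.~Wormald, \emph{Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[MW90]{MW90}
B.~D. McKay and N.~C. Wormald, \emph{Asymptotic enumeration by degree sequence of graphs of high degree}, European J. Combin. \textbf{11} (1990).

\bibitem[MW91]{MW91}
B.~D. McKay and N.~C. Wormald, \emph{Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$}, Combinatorica \textbf{11} (1991).

\bibitem[Meh26]{Meh26}
B.~Mehrdad, \emph{Graphs versus loopless digraphs with a given degree sequence, and convergence of uniformly random graphs at every density}, arXiv:2611.02191 (2026).

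\bibitem[Sch83]{Sch83}
A.~Schrijver, \emph{Bounds on the number of Eulerian orientations}, Combinatorica \textbf{3} (1983).

\bibitem[Wag09]{Wag09}
D.~G. Wagner, \emph{Weighted enumeration of spanning subgraphs with degree constraints}, J. Combin. Theory Ser. B \textbf{99} (2009).

\end{thebibliography}

\end{document}
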